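\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\AN}{\overline{\mathbb{Q}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\pd}{\mathfrak{p}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{ex}[dfn]{Example}

\title{Algebraic relations for nested linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions of linear recurrences can serve as coefficients of further linear recurrences. This produces the $C$-finite, holonomic and $C^2$-finite sequences, and an infinite hierarchy above them.

We show that all algebraic relations among such sequences can be computed, at every depth of nesting, provided the recurrences are non-singular. Over the fields generated by these sequences one can also compute Galois groups, solve linear recurrences and decide summability. The minimal order of a non-singular $C^2$-finite sequence is computable as well.

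The results rest on a computable degree bound for hypergeometric solutions over arbitrary towers of Picard--Vessiot extensions.
\end{abstract}

\section{Introduction}

Closure properties allow us to prove a given identity among recursively defined sequences. It is much harder to find all identities, or to prove that there are none. This amounts to computing the ideal of algebraic relations among the sequences, which is also what one needs in order to compute in the ring they generate.

Kauers and Zimmermann~\cite{KZ} compute this ideal for $C$-finite sequences. Nested sums and products are covered by the theory of Karr~\cite{Karr} and Schneider~\cite{Sch}. For recurrences with polynomial coefficients the relations are governed by a Galois group, which Feng~\cite{Feng} computes by adapting an algorithm of Hrushovski~\cite{Hru}. A main ingredient is the computation of hypergeometric solutions, which goes back to Petkov\v{s}ek~\cite{Pet} and was extended to coefficients in Karr's $\Pi\Sigma$-fields by Abramov, Bronstein, Petkov\v{s}ek and Schneider~\cite{ABPS}. All these coefficient fields are built from first order equations. Over fields generated by general holonomic sequences, even indefinite summation is left open by Chen, Feng, Kauers and Li~\cite{CFKL}.

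Sequences satisfying a recurrence with $C$-finite coefficients are called $C^2$-finite, and repeating the construction gives the $C^k$-finite sequences~\cite{JNP}. Kauers, Nuspl and Pillwein~\cite{KNP} derive order bounds for the closure properties of $C^2$-finite sequences. They compute a \emph{torsion number} $d$ such that the coefficients generate a field on each residue class modulo~$d$. Their construction uses the closed form of $C$-finite sequences, so it is not available one level higher.

In this paper we compute such a number $d$, together with the fields themselves, at every level. Our main result, Theorem~\ref{thm:relations}, is an algorithm for the ideal of all algebraic relations among sequences defined by non-singular linear recurrences of any order, nested to any depth. It needs no oracle for the Skolem problem. In the language of program analysis, it gives the strongest polynomial invariant of every invertible loop with a block triangular update that is linear in each block. For general polynomial loops this problem is studied in~\cite{MMK}.

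The main obstacle is that Karr's method bounds degrees at a fixed point at infinity, and an extension with a semisimple Galois group has no such point. We isolate these extensions as flag varieties in Section~\ref{sec:towers} and reduce the computation of Galois groups to a degree bound in Section~\ref{sec:galois}. The bound is proved in Section~\ref{sec:degree} and applied to sequences in Section~\ref{sec:relations}.

\section{Preliminaries}

Sequences and algebraic groups are defined over $\AN$. The valuation of a vector or matrix is the minimum of the valuations of its entries. The \emph{Gauss extension} of a valuation assigns to a polynomial the valuation of its coefficient vector. We freely use elimination theory and the decidability of the first order theory of~$\AN$.

\subsection{Nested systems}

\begin{dfn}
A \emph{nested system} is a tuple $u=(u_1,\dots,u_k)$ of sequences of vectors with
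\[ u_i(n+1)=A_i\bigl(u_1(n),\dots,u_{i-1}(n)\bigr)\,u_i(n)\quad\text{for all }n\in\NN, \]
where the $A_i$ are square matrices of rational functions that are defined and invertible at all these points. It is given by the $A_i$ and by $u(0)$. We write $u(n+1)=\Phi(u(n))$.
\end{dfn}

Invertibility is a promise about the input. For a scalar recurrence it says that the leading and trailing coefficients do not vanish.

\begin{ex}
Let $f$ be the Fibonacci sequence with $f(0)=f(1)=1$, and let
\[ a(n+2)=f(n)a(n+1)+a(n),\qquad b(n+2)=a(n)b(n+1)+b(n). \]
Then $a$ is $C^2$-finite and $b$ is $C^3$-finite. The companion matrices form a nested system. Further blocks can be added for $n$, $n!$, $2^{n^2}$ or $\sum_{j<n}b(j)^2/f(j)$.
\end{ex}

\subsection{Difference fields}

A difference field is a field $K\supseteq\AN$ with an automorphism $\sigma$ over~$\AN$. It has \emph{no new constants} if its fixed field is~$\AN$. This property passes to the \emph{iterates} $\sigma^d$ and to finite difference field extensions. A \emph{module} is a finite-dimensional vector space with a bijective $\sigma$-semilinear map. The system $\sigma y=Ay$ with $A\in\GL_r(K)$ corresponds to the module $(K^r,A^{-1}\sigma)$. Its $d$-th iterate has the matrix $A^{[d]}=\sigma^{d-1}(A)\cdots\sigma(A)A$. The matrices $\sigma(\gamma)^{-1}A\gamma$ are called \emph{equivalent} to~$A$.

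Let $K$ have no new constants. We use the Galois theory of~\cite[Chapter~1]{PS}. The Picard--Vessiot ring $K[Y,1/\det Y]$, where $\sigma Y=AY$, has no non-trivial $\sigma$-ideals and is unique up to isomorphism. It is the coordinate ring of a torsor under the Galois group. A \emph{PV field} is a field $K(Y)$ without new constants, generated by an invertible solution~$Y$. It exists after passing to an iterate, it is unique, and the Galois correspondence holds for it.

If $G$ is a connected group and $g\in G(K)$, one can choose $Y$ in $G$, and the Galois group of $\sigma Y=gY$ is then a subgroup of~$G$. We call $g$ \emph{full} if it is all of~$G$. Equivalently, $K(G)$ has no new constants when $\sigma$ acts on the generic point by $Y\mapsto gY$. Fullness is preserved by iterates and finite extensions.

\subsection{Flag varieties}\label{sec:flags}

Let $G$ be adjoint semisimple, hence a product of simple groups, and let $X=G/B$ with $B$ a Borel subgroup. The big cell of $X$ is an affine space with coordinates~$z$. The components $\pd_\omega$ of its complement form a basis of the Picard group and generate the effective cone. For a tuple $\lambda=(\lambda_\omega)$ of natural numbers with sum $|\lambda|$, let $V_\lambda\subseteq\AN[z]$ consist of the polynomials with a pole of order at most $\lambda_\omega$ along each~$\pd_\omega$. These are the sections of a base point free line bundle. By the Borel--Weil theorem, the Lie algebra of $G$ acts irreducibly on $V_\lambda$, by first order differential operators, and $V_\lambda V_{\lambda'}=V_{\lambda+\lambda'}$.

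For $g\in G(K)$ choose $j_\omega\in K[z]$ with divisor $g^{-1}\pd_\omega-\pd_\omega$. Then $g^*\phi=j^\lambda\cdot(\phi\circ g)$ defines an automorphism of $K\otimes V_\lambda$. Let $\rho_\lambda(g)$ be its matrix, and write $V_\omega$ and $\rho_\omega$ when $\lambda$ is a unit vector. Gauss's lemma gives
\begin{equation}\label{eq:additive}
v(\rho_\lambda(g)^{\pm1})=\sum_\omega\lambda_\omega\,v(\rho_\omega(g)^{\pm1})
\end{equation}
for every valuation $v$ of $K$ that is trivial on~$\AN$.

If $Z$ is a flag variety, for instance $\PP^1$, the \emph{height} of a non-zero vector $x$ over $K(Z)$ is $h(x)=-\sum_\pd\deg(\pd)v_\pd(x)$. The sum runs over the prime divisors of $Z_K$, and degrees are taken in the anticanonical embedding. The height is invariant under scaling and under semilinear automorphisms of~$Z_K$. The height of a list of polynomials over $K(Z)$ is that of the list of all their coefficients.

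\subsection{Results from algebraic geometry}

All fields have characteristic zero. We need the following known theorems.
\begin{itemize}
\item[(G1)] Let $G$ be connected reductive. A $G$-torsor over $K(x)$ that extends over the completed local ring of every closed point of the affine line is induced from~$K$. Indeed, it extends to the line by patching, and torsors on the line are constant~\cite{RR}.
\item[(G2)] Over $\AN((x))$, every homogeneous space under a connected linear group, in particular every form of a flag variety, has a rational point \cite[III.2.3--2.4]{Serre}.
\item[(G3)] If a non-zero polynomial of degree $d$ in $f$ variables vanishes to order at least $\varrho>0$ on a finite set, then the set lies on a hypersurface of degree at most $fd/\varrho$ (Skoda and Waldschmidt, see~\cite{Wal}).
\item[(G4)] If $P,Q$ are nef classes on a projective variety of dimension $n$ and $P^n>nP^{n-1}Q$, then $P-Q$ is big (Siu, see \cite[Theorem~2.2.15]{Laz}).
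\item[(G5)] Every closed subgroup of $\GL_r$ lies in a closed subgroup that has the same unipotent elements and is defined by equations of degree at most $(4r)^{3r^2}$ \cite{AMP}.
\end{itemize}

\section{Towers}\label{sec:towers}

We add one kind of extension to those of Karr. The resulting class of fields turns out to be closed under solving linear systems.

\begin{dfn}
Let $K$ have no new constants. A \emph{step} over $K$ is one of the following extensions.
\begin{enumerate}
\item A \emph{monomial step} is a transcendental extension $K(t)$ without new constants, where $\sigma t=t+\beta$ (a $\Sigma$-step) or $\sigma t=\alpha t$ (a $\Pi$-step) with $\alpha,\beta\in K$.
\item A \emph{flag step} is $K(X)\subseteq K(G)$, where $X=G/B$ is as in Section~\ref{sec:flags} and $g\in G(K)$ is full. Thus $\sigma\phi=\phi^\sigma\circ g$, where $\phi^\sigma$ arises by applying $\sigma$ to the coefficients. The group may be trivial.
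\end{enumerate}
A \emph{tower} is a field obtained from $\AN$ by a given finite sequence of steps. Its \emph{type} is $(n_0,\dots,n_l)$, where $l$ is the number of flag steps and $n_i$ counts the monomial steps that are preceded by exactly $i$ flag steps.
\end{dfn}

Every tower is a rational function field over~$\AN$. We write a step as $K(Z)$, with $Z=\PP^1$ for a monomial step. Such a step is given by a full element of $\mathbb G_a$ or~$\mathbb G_m$. Its only periodic points are $t=\infty$ and, for a $\Pi$-step, $t=0$, since any other one would give a new constant. In a flag step, $X_K$ has no non-empty proper periodic subvariety, because $K[G]$ has no non-trivial periodic ideal.

\begin{lem}\label{lem:exchange}
Let $K(Z)$ be a step given by $g_1\in G_1(K)$. Let $G_2$ be adjoint semisimple and $g_2\in G_2(K)$. Then $g_2$ is full over $K(Z)$ if and only if $(g_1,g_2)$ is full over~$K$.
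\end{lem}

\begin{proof}
Let $g_2$ be full over $K(Z)$ and pass to an iterate with a PV field. The Galois group $H\subseteq G_1\times G_2$ over $K$ maps onto~$G_1$. Its subgroup fixing $K(Z)$ maps onto $G_2$ and has a solvable image in~$G_1$. A term of the derived series of this subgroup is therefore $1\times G_2$, so $H=G_1\times G_2$. The converse follows from $K(Z)(G_2)\subseteq K(G_1\times G_2)$.
\end{proof}

Hence a flag step can be split into simple factors. It can also be exchanged with a preceding step on which it does not depend, or merged with it if that is a flag step too.

\subsection{Formal solutions}\label{sec:formal}

Fix a monomial step $\kappa(t)$. Let $E\supseteq\kappa$ be a difference field without new constants containing a solution $s\ne0$ of the equation of~$t$. In the rational function field $E(t)$ put $T=t-s$ in the $\Sigma$-case and $T=t/s$ in the $\Pi$-case, so that $\sigma T=T$. We call $E$ a \emph{coefficient field} if it comes with an automorphism $\theta$ over $\kappa$ that commutes with $\sigma$ and, on setting $\theta t=t$, satisfies
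\[ \theta T=T+b\quad\text{or}\quad\theta T=bT, \]
respectively, for an integer $b\geq2$. The field $\kappa(s)$ is an example.

We expand at $t=\infty$ in $F=E((\pi))$, where $\pi^e=1/T$ for some $e\geq1$. In the $\Pi$-case we also expand at $t=0$, with $\pi^e=T$. Normalize $v(\pi^e)=1$. Put $\sigma\pi=\pi$ and let $\theta\pi/\pi$ be the $e$-th root of $\theta(\pi^e)/\pi^e$ with positive real constant term. The fixed field of $\sigma$ in $F$ is $F_0=\AN((\pi))$. An \emph{enlargement} replaces $\sigma$ and $\theta$ by iterates, $e$ by a multiple, and $E$ by an increasing union of $\theta$-stable PV fields over~$E$.

\begin{lem}\label{lem:formal}
Let $P\in\GL_r(F)$ with $\theta P=P$. On $M=F^r$ let $\sigma$ act as $P\sigma$ and let $\theta$ act coordinatewise. After one enlargement, $M$ has a basis $\be_1,\dots,\be_r$ with the following properties.
\begin{enumerate}
\item We have $\sigma\be_l=t^{a_l}\be_l$ with $a_l\in\ZN$. In this basis, every $\sigma$-stable closed subvariety of $\PP(M)$ is defined over~$F_0$.
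\item The matrix of $\theta$ is triangular, with entries in $F_0$ and units of $\AN[[\pi]]$ on the diagonal.
\end{enumerate}
For (1), $e$ need not be increased, and the new coefficient field arises from a single PV field by $\Sigma$-steps. If $E=\kappa(s)$, $e=1$ and $P$ has entries in $\kappa(t)$, then the PV fields used are PV fields over~$\kappa$.
\end{lem}

\begin{proof}
The module is a direct sum of pure modules of distinct rational slopes \cite[\S14.4]{Ked}. After passing to an iterate, this means $M=\bigoplus_{a\in\ZN}M_a$, where $t^{-a}\sigma$ maps some $E[[\pi]]$-lattice $\Lambda_a\subseteq M_a$ onto itself. As $\theta$ is an isometry commuting with $\sigma$, it preserves~$M_a$. Replacing $\Lambda_a$ by $\sum_{n\in\ZN}\theta^n\Lambda_a$ makes the lattice $\theta$-stable too.

Let $Q=\sum Q_j\pi^j$ be the matrix of $\bigoplus t^{-a}\sigma$ on $\Lambda=\bigoplus\Lambda_a$. We solve $Q\,\sigma Y=Y$ for $Y=\sum Y_j\pi^j$. For an iterate, $Q_0\,\sigma Y_0=Y_0$ has a PV field. The entries of each further $Y_0^{-1}Y_j$ satisfy equations $\sigma y-y=\beta'$ with $\beta'$ in the field constructed so far. Each of these has a solution there or defines a $\Sigma$-step~\cite{Karr}. The field $E(Y_0,\dots,Y_{j-1})$ is a PV field of the $E$-module $\Lambda/\pi^j\Lambda$. This module is isomorphic to its twist by~$\theta$, so by uniqueness of PV fields $\theta$ extends to these fields one after the other. If $P$ is defined over $\kappa(t)$, we take $\Lambda$ from the completion of $\kappa(t)$, and the modules $\Lambda/\pi^j\Lambda$ then come from~$\kappa$.

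The columns of $Y$ give a basis with $\sigma\be_l=t^{a_l}\be_l$. In a module with such a basis, a submodule is the sum of its pure parts, and each of them is spanned by vectors whose coordinates are fixed by~$\sigma$. Applied to the homogeneous parts of an ideal, this proves~(1).

The $F_0$-span of the $\be_l$ with $a_l=a$ is the fixed space of $t^{-a}\sigma$, so it is a module for~$\theta$. Over the field of Puiseux series, every module for $T\mapsto T+b$ or $T\mapsto bT$ is triangularizable; see \cite{Pra} and \cite[Chapters~6 and~12]{PS}. The diagonal entries are units because $\theta$ is an isometry.
\end{proof}

The proof handles finitely many modules, at both places, in a single enlargement.

\begin{lem}\label{lem:fixed}
Let $X=G/B$ and let $g\in G(F)$ with $\theta g=g$. After one enlargement there is a point $x\in X(F)$ with $\sigma x=gx$ and $\theta x=x$.
\end{lem}

\begin{proof}
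Embed $X$ equivariantly in some $\PP(M)$ and apply Lemma~\ref{lem:formal} to $g^{-1}\sigma$. The subspaces spanned by $\be_1,\dots,\be_l$ are stable under both operators. The first one that meets $X$ does so in a finite set, since the intersection misses a hyperplane. This set is defined over $F_0$, so its points become rational when $e$ is increased. Both operators permute them, and suitable iterates fix them.
\end{proof}

\subsection{Closure properties}

\begin{thm}\label{thm:closure}
Let $L$ be a tower.
\begin{enumerate}
\item Every finite difference field extension of $L$ is a tower of the same type.
\item Let $\mathcal T$ be a torsor over $L$ under an adjoint semisimple group, isomorphic to its twist by~$\sigma$. After passing to an iterate, $\mathcal T$ becomes trivial over an extension as in~(1).
\item Let $A\in\GL_r(L)$. After passing to an iterate and an extension $\tilde L$ as in~(1), $A$ is equivalent to a full element of a connected group $\Gamma\subseteq\GL_r$. The PV field $\tilde L(\Gamma)$ arises from $\tilde L$ by one flag step followed by monomial steps.
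\end{enumerate}
\end{thm}

\begin{proof}
We first derive (3) from (1) and~(2). Take a PV field for an iterate and replace $L$ by its algebraic closure in this field. The Galois group $\Gamma$ is then connected. Its quotient by its largest solvable normal subgroup is adjoint semisimple, and by (2) we may assume that the corresponding quotient of the Picard--Vessiot torsor is trivial. The torsor then reduces to a Borel subgroup $B\subseteq\Gamma$, so it is trivial. A rational point gives the equivalence. Now $\tilde L(\Gamma/B)$ is a flag step, and a normal series of $B$ with quotients $\mathbb G_m$ and $\mathbb G_a$ gives the monomial steps.

For (1) and (2) we use induction on the number of steps. Write $L=\kappa(Z)$.

(1) Let $\tilde\kappa$ be the algebraic closure of $\kappa$ in the extension. The finitely many branch divisors on $Z$ are permuted by $\sigma$, so they are periodic. Flag varieties and the affine line are geometrically simply connected, so for a flag step or a $\Sigma$-step the extension is $\tilde\kappa(Z)$. For a $\Pi$-step it is $\tilde\kappa(\tilde t)$ with $\tilde t^{\,n}\in\tilde\kappa t$ for some~$n$. Since $\sigma$ preserves the divisor of $\tilde t$, this is again a $\Pi$-step.

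(2) For the same reason, $\mathcal T$ extends over the local ring of every non-periodic prime divisor of~$Z$. For a flag step with coordinates $z_1,\dots,z_f$, (G1) shows that $\mathcal T$ comes from $\kappa(z_1,\dots,z_{f-1})$. The new torsor again extends at each prime divisor of the affine space, as one sees by giving $z_f$ a general constant value. Repeating this, we find that $\mathcal T$ comes from~$\kappa$. The isomorphism with the twist specializes to $\kappa$, and the induction hypothesis applies.

For a monomial step, the anticanonical embedding realizes $\mathcal T/B$ as a $\sigma$-stable subvariety of $\PP(M)$ for a module $M$ over~$\kappa(t)$. By Lemma~\ref{lem:formal}(1) and (G2), it has a point over $E((1/t))$ for some coefficient field~$E$. By (3) for $\kappa$, a finite extension of $\kappa$ allows us to assume that $E$ is purely transcendental over~$\kappa$. Truncating the point and specializing the transcendentals gives points over $\kappa[[1/t]]$ modulo every power of~$1/t$. By Greenberg's approximation theorem~\cite{Gre} there is an exact point, so $\mathcal T$ is trivial over $\kappa((1/t))$. Now (G1) applies to the line with coordinate $1/t$. Hence $\mathcal T$ is constant, and it is trivial because its fibre at $t=\infty$ is.
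\end{proof}

\subsection{Moving factors}

Let $K(Z)$ be a step over a tower $K$, let $G$ be simple adjoint, and let $g\in G(K(Z))$ be full. We say that $g$, or its flag variety, \emph{moves with $Z$} if $h(\rho_\omega(g^{[n]}))\to\infty$ as $n\to\infty$ for every~$\omega$.

\begin{lem}\label{lem:descent}
Suppose that $g$ does not move with~$Z$. After passing to an iterate and a finite extension of $K$, there is $\gamma\in G(K(Z))$ with $\sigma(\gamma)^{-1}g\gamma\in G(K)$.
\end{lem}

\begin{proof}
For some $\omega$, the height of $g^{[n]}$ in the faithful representation $W=\operatorname{End}V_\omega$ is bounded for infinitely many~$n$. Determinants on $W$ are~$1$. So every prime divisor contributes a non-negative term to this height, and the term is zero exactly when $g^{[n]}$ preserves the standard lattice there.

Consider the module $M=K(Z)\otimes W$. Along an infinite orbit of divisors, its semilinear map sends standard lattices to standard lattices, with finitely many exceptions. Transport across all these exceptions must respect the standard lattices too, since otherwise the height would be at least $n-O(1)$. At a periodic divisor the slopes sum to zero. They all vanish, since otherwise the height would again grow linearly, so there is a stable lattice. Changing finitely many lattices thus gives a $\sigma$-equivariant reflexive sheaf on $Z_K$ with generic fibre~$M$. Twist it by a power $\mathcal L$ of the anticanonical bundle so that it is generated by global sections. Then $M\otimes\mathcal L$ and $\mathcal L$ are, over $K(Z)$, quotients of modules defined over~$K$.

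Apply Theorem~\ref{thm:closure}(3) to the direct sum of these two $K$-modules and the system defining the step. We obtain a full $a\in\Gamma(K)$ with generic solution $Y\in\Gamma$. The field $K(\Gamma)$ contains $K(Z)$ and trivializes~$M$. So it contains $Y'\in G$ with $\sigma Y'=gY'$. The action on $Y'$ defines a surjection $\psi\colon\Gamma'\to G$, where $\Gamma'\subseteq\Gamma$ is the subgroup fixing~$K(Z)$.

We claim that $\psi$ extends to~$\Gamma$. Let $N$ be the kernel of the map from $\Gamma$ to the group of the step. Then $N\subseteq\Gamma'$ and $\Gamma'/N$ is solvable. In the adjoint semisimple quotient of $\Gamma$, the image $\bar N$ of $N$ is a direct factor. The projection $\Gamma\to\bar N$ restricts to a surjection on $\Gamma'$ with solvable kernel. As $G$ is simple, $\psi$ is trivial on this kernel, which proves the claim. Now $\gamma=Y'\psi(Y)^{-1}$ is fixed by $\Gamma'$, so it lies in $G(K(Z))$, and $\sigma(\gamma)^{-1}g\gamma=\psi(a)$.
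\end{proof}

\begin{lem}\label{lem:regroup}
Let $L=\kappa(t)(X'_1)\cdots(X'_q)$ be a tower whose last monomial is~$t$. After passing to an iterate, a finite extension of $\kappa(t)$ and equivalent matrices for the simple factors of the $X'_l$, these factors can be regrouped into a tower
\begin{equation}\label{eq:regroup}
L=\kappa'(t)(X_1)\cdots(X_p)
\end{equation}
with the following properties.
\begin{enumerate}
\item The field $\kappa'$ arises from $\kappa$ by $q$ flag steps, the $l$-th consisting of factors of~$X'_l$.
\item For $i\geq1$, every simple factor of $X_i$ moves with $X_{i-1}$, where $X_0$ is the $t$-line.
\end{enumerate}
\end{lem}

\begin{proof}
By induction, regroup the first $q-1$ flag steps. To each simple factor of $X'_q$ apply Lemma~\ref{lem:descent} as often as possible. It ends up defined over $\kappa'$, or else defined over some $\kappa'(t)(X_1)\cdots(X_{i-1})$ and moving with~$X_{i-1}$. By Lemma~\ref{lem:exchange} we can put it below $t$ in the first case and into $X_i$ in the second. By the proof of Theorem~\ref{thm:closure}(1), the finite extensions used come from $\kappa(t)$. Finite extensions and additional factors change heights only by bounded factors, so earlier factors keep moving.
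\end{proof}

\section{Galois groups}\label{sec:galois}

An \emph{invariant line} of $A\in\GL_r(L)$ is spanned by a vector $m\in L^r\setminus\{0\}$ with
\begin{equation}\label{eq:line}
\sigma m=cAm\quad\text{for some }c\in L^\times.
\end{equation}
These lines correspond to hypergeometric solutions. If $L$ is a tower, the \emph{degree} of the line is the total degree of $m$ after scaling its entries to coprime polynomials over~$\AN$. A \emph{degree bound} for $A$ is a bound for the degrees of all its invariant lines. Part (3) of the next lemma follows the strategy of~\cite{Hru,Feng}.

\begin{lem}\label{lem:galois}
Suppose that we can compute degree bounds over all towers of the same type as~$L$. Then we can compute
\begin{enumerate}
\item a $\AN$-basis of the solutions in $L^r$ of a system $\sigma y=Ay$;
\item for $a_1,\dots,a_l\in L^\times$, finitely many generators of the group of all $(y,\nu)\in L^\times/\AN{}^\times\times\ZN^l$ such that $\sigma y/(ya^\nu)$ is constant;
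\item the data in Theorem~\ref{thm:closure}(3).
\end{enumerate}
\end{lem}

\begin{proof}
(1) A solution $y$ gives the invariant line $(y,1)$ of $A\oplus1$, so its degree is bounded. We can thus decide whether there is a solution outside the span of those already found.

(2) For such a pair, $\xi=dy/y$ satisfies $\sigma\xi=\xi+\sum\nu_i\,da_i/a_i$ in $\Omega_{L/\AN}$. Together with $\sigma\nu=\nu$, this is a linear system for $(\xi,\nu)$. By (1) we find a common denominator of its solutions. Every irreducible factor of the numerator or denominator of $y$ divides it. Unique factorization now turns the problem into linear equations over~$\ZN$.

(3) Enumerate iterates, extensions of the form found in Theorem~\ref{thm:closure}(1), connected groups $\Gamma$, and equivalent matrices $a\in\Gamma(\tilde L)$. It suffices to decide whether $a$ is full. Let $U$ be the space of polynomials of degree at most $(4r)^{3r^2}$ in the matrix entries, on which $\Gamma$ acts by translation. We claim that $a$ is full if and only if
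\begin{itemize}
\item[(a)] every submodule of $\tilde L\otimes U$ is stable under $\Gamma(\AN)$, and
\item[(b)] no non-trivial character $\psi$ of $\Gamma$ satisfies $\psi(a)=\sigma y/y$ with $y\in\tilde L^\times$.
\end{itemize}
Let $H\subseteq\Gamma$ be the Galois group and $Y\in\Gamma$ the fundamental matrix. Multiplication by $Y$ matches $H$-stable subspaces of $U$ with submodules. So (a) says that $H$ and $\Gamma$ have the same stable subspaces, and (b) says that no non-trivial character is trivial on~$H$. Both hold if $H=\Gamma$. Conversely, (a) implies that $\Gamma$ stabilizes the space of equations in $U$ of the group provided by (G5) for~$H$. So $\Gamma$ lies in that group, and $H$ contains all unipotent elements of~$\Gamma$. These generate a normal subgroup whose quotient is a torus, and (b) gives $H=\Gamma$.

Submodules are invariant lines in exterior powers. Their degrees are bounded, so (a) is a first order statement over~$\AN$. For (b), apply (2) to the values at $a$ of a basis of the characters. Then compute the exponent lattice of the resulting constants, using~\cite{Ge} or \cite[Section~3]{KNP}.
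\end{proof}

\section{Degree bounds}\label{sec:degree}

In this section we show that degree bounds can always be computed. Let $L$ be presented as in~\eqref{eq:regroup}, with property (1) of Lemma~\ref{lem:regroup}. Put $K_{-1}=\kappa'$ and $K_i=K_{i-1}(X_i)$. Let $z_i$ be the coordinates on $X_i$, with $z_0=t$. On $X_0$ the map $\sigma$ is affine, $V_\lambda$ consists of the polynomials of degree at most $\lambda$, and $j=1$.

Let $m$ satisfy~\eqref{eq:line}, scaled so that its entries are coprime in $\kappa'[z_0,\dots,z_p]$. Let $m_i$ be the list of its coefficients with respect to $z_{i+1},\dots,z_p$. The entries of $m_i$ are again coprime. Let $\lambda_i$ be minimal such that they lie in $K_{i-1}\otimes V_{\lambda_i}$, and put
\[ d_i=|\lambda_i|,\qquad D_i=1+d_{i+1}+\dots+d_p. \]
The degree of $m$ in $z_i$ is $O(d_i)$. Here and below, implied constants are computable and independent of~$m$. We will prove $d_0=O(D_0)$, and $d_i\leq\eta d_{i-1}+O_\eta(D_i)$ for every $\eta>0$. Together these inequalities bound all the~$d_i$.

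\subsection{Coefficient vectors}

We write $\ell(v)$ for a sum $\sum|v(x)|$ over a computable finite set of non-zero field elements. The set may change from line to line, but it does not depend on $m$ or~$v$.

\begin{lem}\label{lem:content}
Let $g$ define the step $X_i$ and put $m_i'=g^*(m_i^\sigma)=j^{\lambda_i}\sigma m_i$. There is $c_{i-1}\in K_{i-1}^\times$ with
\begin{equation}\label{eq:content}
v(m'_i)=v(c_{i-1}m_i)+O(D_i\,\ell(v))
\end{equation}
for all real valuations $v$ of $K_i$ that are trivial on~$\kappa'$. Moreover, we can compute finitely many $\chi_l\in L^\times$, independent of $m$, such that
\begin{equation}\label{eq:scalar}
c=c_{-1}\prod_l\chi_l^{n_l}\quad\text{with integers }n_l=O(D_0).
\end{equation}
\end{lem}

\begin{proof}
We use downward induction, assuming that $v(\sigma m_i)=v(c_im_i)+O(D_i\ell(v))$ for some $c_i\in K_i^\times$. For $i=p$ this holds with $c_p=c$.

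Both $m_i$ and $m_i'$ are lists of sections of the same line bundle without a common divisor. So they have the same valuation at every prime divisor $\pd$ of $X_i$ over $K_{i-1}$, and $v_\pd(j^{\lambda_i}c_i)=O(D_i\ell(v_\pd))$. Hence $j^{\lambda_i}c_i$ is an element $c_{i-1}\in K_{i-1}^\times$ times a product of known irreducible polynomials with exponents~$O(D_i)$. This gives~\eqref{eq:content}.

For $i\geq1$ apply~\eqref{eq:content} to the Gauss extension of a valuation $v$ of~$K_{i-1}$. Then $v(m_i)=v(m_{i-1})$, and $v(m_i')=v(\sigma m_{i-1})+O(d_i\ell(v))$ by~\eqref{eq:additive}. As $D_{i-1}=d_i+D_i$, this is the assumption for $i-1$. Multiplying the quotients $c_i/c_{i-1}$ gives~\eqref{eq:scalar}.
\end{proof}

\subsection{Flag steps}

We first show that $m_i$ cannot vanish to high order anywhere. The argument is a zero estimate in the style of Masser and W\"ustholz~\cite{MW}.

\begin{lem}\label{lem:mult}
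Let $i\geq1$ and let $\epsilon>0$ be rational. At every geometric point of $X_i$ over $K_{i-1}$, some section in $m_i$ vanishes to order at most $\epsilon d_i+O_\epsilon(D_i)$.
\end{lem}

\begin{proof}
We may assume $d_i>0$. Let $\mult(x)$ be the least order of vanishing at~$x$. Extend $\sigma$ to the algebraic closure of $K_{i-1}$ and put $\tau x=\sigma^{-1}(gx)$. The least order of vanishing of $m_i'$ at $x$ is $\mult(\tau x)$. Apply~\eqref{eq:content} with $v$ the order at~$x$. Since $\ell(v)$ is bounded in terms of the degrees of the functions involved,
\begin{equation}\label{eq:mult}
\mult(\tau x)=\mult(x)+O(D_i)\quad\text{uniformly in }x.
\end{equation}

Let $W\subsetneq X_i$ be closed and non-empty, with at most $N$ components. Then $\bigcap_{l=0}^N\tau^{-l}W$ has smaller dimension than~$W$. Otherwise a component would be periodic, and the union of its conjugates would be a periodic subvariety over~$K_{i-1}$. As $\tau$ preserves degrees, B\'ezout's inequality bounds the total degree of the intersection. Repeating this, we compute for any $\delta$ a number $n$ such that $x,\tau x,\dots,\tau^nx$ never lie on a hypersurface of degree at most~$\delta$.

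Suppose that $\mult\geq\epsilon d_i$ at all of these points. They lie in a translate of the big cell, on which a non-zero section in $m_i$ is a polynomial of degree~$O(d_i)$. By (G3) they lie on a hypersurface of degree $O(1/\epsilon)$, with a constant independent of~$n$. If we take this bound as $\delta$, we have a contradiction. So $\mult<\epsilon d_i$ at one of the points, and \eqref{eq:mult} finishes the proof.
\end{proof}

\begin{lem}\label{lem:height}
Let $K$ be a function field with a height as in Section~\ref{sec:flags}. Let $w$ be a list of sections in $K\otimes V_\lambda$ without a common geometric zero on $X=G/B$. For every $\gamma\in G(K)$,
\[ h(\rho_\lambda(\gamma))\leq4\dim X\cdot\bigl(h(w)+h(\gamma^*w)+1\bigr). \]
\end{lem}

\begin{proof}
Let $\lambda\ne0$. Restriction to a generic complete intersection curve preserves heights. So we may assume that $K$ is the function field of a smooth projective curve $\mathcal C$ over an algebraically closed field. Replace $X$ by its image in $\PP(V_\lambda^*)$, of dimension $f$ and degree~$\delta$. On a resolution of $\mathcal C\times X$, let $H,H',N$ be the pullbacks of the hyperplane classes under the maps sending $(x,z)$ to $z$, to $\gamma(x)z$ and to $(\gamma^*w)(x,z)$. Let $S$ be the class of a fibre over~$\mathcal C$. All four classes are nef.

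Put $R=h(w)+h(\gamma^*w)+1$. By the definition of the height, $H+RS-N$ and $H'+RS-N$ are numerically equivalent to effective divisors. We have
\[ H^{f+1}=H'^{f+1}=0,\qquad H^fS=H'^fS=N^fS=\delta,\qquad H^fH'=\delta\,h(\rho_\lambda(\gamma)). \]
Here $N^fS=\delta$ holds because $w$ has no common zero. For the last equation, $H^f$ is represented by $\delta$ curves $\mathcal C\times\{z\}$ with $z$ general, and $X$ spans its ambient space.

Let $P=N+RS$. By the monotonicity of intersection numbers of nef classes,
\[ P^{f+1}\geq(f+1)R\delta,\qquad P^fH'\leq(H'+2RS)^fH'=2fR\delta,\qquad H^fP\leq2R\delta. \]
By (G4), $P-\epsilon H'$ is big for $0<\epsilon<1/(2f)$. Intersecting with $H^f$ gives $H^fH'\leq2fH^fP\leq4fR\delta$.
\end{proof}

\begin{lem}\label{lem:flag}
There is a procedure that, given $i\geq1$ and a rational $\eta>0$, searches for a bound
\[ d_i\leq\eta\,d_{i-1}+O_\eta(D_i). \]
Every bound it returns is correct. It terminates if every simple factor of $X_i$ moves with~$X_{i-1}$.
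\end{lem}

\begin{proof}
Heights refer to $K_{i-1}=K_{i-2}(X_{i-1})$, so $h(m_i)=O(d_{i-1})$. Fix $n$ and $\epsilon$, put $\gamma=g^{[n]}$, and let $\varrho$ be the bound from Lemma~\ref{lem:mult}. Let $w$ list all sections obtained from $m_i^{\sigma^n}$ by applying at most $\varrho$ elements of a fixed basis of the Lie algebra. The Lie algebra spans every tangent space, so $w$ has no common zero. It acts by constant matrices, so $h(w)=h(m_i)$. Moving $\gamma^*$ past one of these operators replaces the operator by its conjugate under~$\gamma$. Hence
\[ h(\gamma^*w)\leq h(\gamma^*m_i^{\sigma^n})+O_n(\varrho)\leq h(m_i)+O_n(D_i+\varrho). \]
The second inequality is \eqref{eq:content} for $\sigma^n$, summed over the Gauss extensions of the prime divisors of~$X_{i-1}$. Lemma~\ref{lem:height} and~\eqref{eq:additive} now give
\[ d_i\min_\omega h(\rho_\omega(g^{[n]}))\leq O(d_{i-1})+O_n(\epsilon d_i)+O_{n,\epsilon}(D_i). \]
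The first implied constant, say $R_0$, does not depend on $n$ or~$\epsilon$. Search for an $n$ for which the minimum exceeds $1+R_0/\eta$. Then choose $\epsilon$ so that the middle term is at most~$d_i$.
\end{proof}

\subsection{The last monomial}

Classically, the degree in $t$ is read off from an indicial equation. We need a version that is uniform in the unknown degrees $d_1,\dots,d_p$. We obtain it by restricting $m$ to a small polydisc around a formal fixed point.

We order types lexicographically, appending zeros where necessary. Let $L$ keep the type of its original presentation $\kappa(t)(X'_1)\cdots(X'_q)$. A tower that arises from $\kappa$ by at most $q$ flag steps, each followed by any number of monomial steps, has smaller type and no more flag steps. The reason is that $t$ is missing.

\begin{lem}\label{lem:monomial}
Suppose that we can compute degree bounds over all towers of smaller type with at most as many flag steps as~$L$. Then we can compute a bound $d_0=O(D_0)$.
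\end{lem}

\begin{proof}
We define a finite certificate, derive the bound from it, and show that a certificate exists and can be found.

\emph{The certificate.} Let $E$ be a coefficient field for $\kappa(t)$, for some iterate of~$\sigma$. Suppose that $\kappa'$ is embedded in $E$ over $\kappa$, as a difference field fixed by~$\theta$. We replace $A$, $c$, $c_{-1}$ and the $\chi_l$ by their iterates, so that \eqref{eq:line} and~\eqref{eq:scalar} persist. Let $F\supseteq\kappa'(t)$ be one of the series fields of Section~\ref{sec:formal}, and write $z=(z_1,\dots,z_p)$. Then $\sigma$ and $\theta$ act on $F(z)\supseteq L$, with $\theta$ trivial on~$L$.

Take affine coordinates $y_l$ on the $z$-space over $F$, a basis $\be_l$ of $F^r$, and one element $w_l\in F^\times$ for each~$\chi_l$. Let $v$ be the Gauss valuation on $F(z)$ and $F(z)^r$ with respect to the $y_l$ and~$\be_l$. Write $x\approx x'$ if $v(x-x')\geq v(x)+2$. We require that each of these objects $x$ satisfies
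\begin{equation}\label{eq:chart}
\sigma'x\approx t^ax,\qquad\theta x\approx\mu x
\end{equation}
with its own $a\in\ZN$ and $\mu\in\AN[[\pi]]^\times$. Here $\sigma'$ is $\sigma$ for $y_l$, $A^{-1}\sigma$ for $\be_l$, and $\chi_l^{-1}\sigma$ for~$w_l$. A certificate consists of such data at $t=\infty$ and, in the $\Pi$-case, also at $t=0$, with the same $E$, $\theta$ and embedding of~$\kappa'$.

\emph{The bound.} Write
\[ \tilde m=m\prod_lw_l^{-n_l}=\sum_{\nu,l}\varphi_{\nu l}\,y^\nu\be_l,\qquad\varphi_{\nu l}\in F,\quad|\nu|=O(D_0). \]
By \eqref{eq:scalar} and \eqref{eq:chart}, $A^{-1}\sigma\tilde m\approx c_{-1}t^{a'}\tilde m$ for some integer~$a'$. On the other hand, \eqref{eq:chart} applied to the individual terms gives
\[ A^{-1}\sigma\tilde m\approx\sum_{\nu,l}\sigma(\varphi_{\nu l})\,t^{a_{\nu l}}y^\nu\be_l \]
with integers $a_{\nu l}$, because distinct monomials cannot cancel. Let $\varphi$ be a coefficient of $\tilde m$ of minimal valuation. Comparison gives $\sigma\varphi\approx c_{-1}t^a\varphi$, and $a=0$ because $\sigma$ is an isometry of~$F$. The same argument, starting from $\theta m=m$, gives $\theta\varphi\approx\mu\varphi$, where $\mu$ is a product of $O(D_0)$ of the units in~\eqref{eq:chart} and their inverses.

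The leading coefficient $\varphi_0\in E$ of $\varphi$ satisfies $\sigma\varphi_0=c_{-1}\varphi_0$. Since $E$ has no new constants, $\varphi\approx\varphi_0\phi$ for some $\phi\in F_0$. Therefore
\[ \mu\approx\frac{\theta\varphi_0}{\varphi_0}\cdot\frac{\theta\phi}{\phi}. \]
Changing back to the coordinates $z$ shows that $v(\varphi)=-d_0+O(D_0)$ at $t=\infty$, and $v(\varphi)=O(D_0)$ at $t=0$.

In the $\Sigma$-case, $\theta\phi/\phi=1-b\,v(\varphi)/T$ up to terms of valuation greater than~$1$. So $-b\,v(\varphi)$ is the coefficient of $1/T$ in $\log(\mu/\mu(0))$. This coefficient is a sum of $O(D_0)$ complex numbers from a known finite set. Hence $d_0=O(D_0)$.

In the $\Pi$-case, mark the quantities at $t=0$ by a prime. Then $\varphi_0'/\varphi_0$ is fixed by $\sigma$, so it lies in $\AN$ and is fixed by~$\theta$. It follows that
\[ b^{\,v(\varphi)+v'(\varphi')}=\mu'(0)/\mu(0). \]
Taking logarithms of complex absolute values gives $d_0=O(D_0)$ again.

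\emph{Existence.} Start from $E=\kappa(s)$. We embed $L$ into each $F$, compatibly with $\sigma$ and with image fixed by~$\theta$, following the original steps $X'_1,\dots,X'_q$. At each step, Lemma~\ref{lem:fixed} provides a fixed point on every simple factor after one enlargement. If a factor belongs to $\kappa'$, its matrix already has entries in~$E$. We then reduce its fixed point at $t=\infty$ modulo $\pi$ and use the resulting $E$-point at both places. The product of the chosen points is a generic point of $X'_l$ over the preceding field, because its Zariski closure is periodic. So it extends the embedding.

Let $z^0$ be the image of~$z$. Every non-zero element of $L$ is regular and non-zero at~$z^0$. The linearization of $\sigma$ at $z^0$ makes the linear forms in $z-z^0$ a module over~$F$. Its matrix is fixed by $\theta$, and so are $A(z^0)$ and the $\chi_l(z^0)$. One more enlargement gives bases as in Lemma~\ref{lem:formal} for all these modules. We take them as the $y_l$, $\be_l$ and~$w_l$. Rescaling the basis vectors by powers of $\pi$ makes the off-diagonal entries of $\theta$ as small as we like. Finally multiply all $y_l$ by $\pi^{-N}$. Then $v(z-z^0)\geq N/e-O(1)$, so the errors made by linearizing and by evaluating at $z^0$ tend to zero as $N\to\infty$. For large $N$ we obtain~\eqref{eq:chart}.

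\emph{The search.} The conditions~\eqref{eq:chart} and the Gauss valuation are unchanged when the finitely many series involved are truncated far enough. The data then involve only finitely many elements of~$E$. These lie in the last field of a chain $\kappa=E_0\subseteq E_1\subseteq\dots\subseteq E_{q+1}$ of $\theta$-stable fields, each a PV field over its predecessor. To see this, go down through the $q+1$ enlargements. At each stage only one system is needed, and this system and its equivalence with its $\theta$-twist involve finitely many elements of the stage before. The first stage consists of PV fields over $\kappa$ by Lemma~\ref{lem:formal}. So we may take $E=E_{q+1}$.

By uniqueness of PV fields, $E$ embeds, compatibly with an iterate, into a tower obtained from $\kappa$ by $q+1$ applications of Lemma~\ref{lem:galois}(3). These applications only require degree bounds over the towers obtained by at most $q$ of them, and those have smaller type. We can therefore enumerate all such towers, and with them all finitely generated difference fields $E$ with such an embedding. The embedding certifies that $E$ has no new constants. The remaining data are finite, and the conditions on them can be checked. Hence the enumeration finds a certificate.
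\end{proof}

\subsection{The induction}

\begin{thm}\label{thm:degree}
Given a tower $L$ and $A\in\GL_r(L)$, we can compute a degree bound for~$A$. Consequently, the problems in Lemma~\ref{lem:galois} can be solved over every tower.
\end{thm}

\begin{proof}
We use recursion on the type. The number of flag steps never increases, so the recursion is well founded. If there are no monomial steps, then $L=\AN$, because Galois groups over $\AN$ are commutative.

Otherwise, enumerate all presentations~\eqref{eq:regroup} obtained by the operations in Lemma~\ref{lem:regroup} that have property~(1) and in which each matrix is defined over the preceding field. They are towers by Lemma~\ref{lem:exchange}. An invariant line remains invariant under iterates and extensions, and a bound for its degree in the new coordinates gives one in the old coordinates by elimination. Run the following computation on all these presentations in parallel.

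Lemma~\ref{lem:monomial} gives $d_0=O(D_0)$. Suppose that $d_{i-1}\leq RD_{i-1}=R(d_i+D_i)$ is known. Lemma~\ref{lem:flag} with $\eta=1/(2R)$ then gives $d_i=O(D_i)$. By Lemma~\ref{lem:regroup}, this reaches $i=p$ for at least one presentation. Since $D_p=1$, we obtain bounds for $d_p,d_{p-1},\dots,d_0$ in turn.

Only finitely many choices now remain for the exponents in~\eqref{eq:scalar}. Fix one, and let $x$ be the vector of coefficients of $m$ over $\kappa'$ in an ansatz with the degrees just found. After clearing denominators, \eqref{eq:line} reads $U\,\sigma x=c_{-1}U'x$, with known injective matrices $U,U'$ over~$\kappa'$. Choose $J$ such that $JU$ and $JU'$ are both invertible. Then $x$ spans an invariant line of $(JU)^{-1}JU'$ over~$\kappa'$. This tower has smaller type, so the recursion bounds the degree of $x$, and hence that of~$m$.
\end{proof}

\begin{ex}
Let $\sigma t=t+1$ and $A=\operatorname{diag}((t+N)/t,1)$ with $N\in\NN$. The vector $(t(t+1)\cdots(t+N-1),1)$ spans an invariant line. So no bound depends only on the degrees in~$A$. In the certificate, $\be_1=(1+Ns/T,0)$ has $\mu=1-Nb/T$, which reveals~$N$.
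\end{ex}

\section{Algebraic relations}\label{sec:relations}

We return to a nested system $u(n+1)=\Phi(u(n))$. Its \emph{relations} are the polynomials that vanish at all~$u(n)$. Each subsequence $u(dn+j)$ is again a nested system, with map~$\Phi^d$.

\subsection{The ideal of relations}

The first part of the next lemma is a form of Kauers's zero test~\cite{Kau}.

\begin{lem}\label{lem:orbit}
Let $u$ be a nested system.
\begin{enumerate}
\item The relations up to any given degree can be computed.
\item For some $d\geq1$, the Zariski closure of $\{u(dn)\mid n\in\NN\}$ is irreducible.
\item Suppose that the closure $Z$ of the orbit is irreducible. Then every subsequence $u(dn+j)$ is dense in $Z$, and $\Phi$ induces an automorphism $\sigma$ of~$\AN(Z)$. If $y\in\AN(Z)$ and $\sigma y=\lambda y$ with $\lambda\in\AN{}^\times$, then $y$ is regular along the orbit, with values $\lambda^ny(u(0))$. In particular, there are no new constants.
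\end{enumerate}
\end{lem}

\begin{proof}
(1) Given a polynomial $f_0$, let $f_{i+1}$ be $f_i\circ\Phi$, multiplied by powers of the denominators of $\Phi$ to make it a polynomial. Eventually $f_{i+1}\in\langle f_0,\dots,f_i\rangle$. Then $f_0$ is a relation if and only if it vanishes at $u(0),\dots,u(i)$. Now compute the polynomials of the given degree that vanish at $u(0),\dots,u(N)$, and increase $N$ until a basis passes this test.

(2) By its triangular shape, $\Phi$ is an open immersion on a neighbourhood of the orbit. Downward induction on the dimension shows that it permutes the components of the orbit closure. Choose $d$ such that the closure of the $u(dn)$ is minimal. An iterate of $\Phi^d$ preserves a component through $u(0)$, so by minimality this component is the whole closure.

(3) The closures of the $d$ subsequences cover $Z$, so one of them is~$Z$. Applying $\Phi$ shows that all are. The map $\Phi$ is a local isomorphism of $Z$ along the orbit. So $y$, which is regular at some point of the orbit, is regular at all of them.
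\end{proof}

\begin{thm}\label{thm:relations}
Given a nested system $u$, we can compute generators of the ideal of all its algebraic relations. More precisely, we can compute a number $d\geq1$ such that the closures $Z_j$ of $\{u(dn+j)\mid n\in\NN\}$ for $0\leq j<d$ are irreducible, the ideals of the $Z_j$, and difference field embeddings of the $\AN(Z_j)$ into towers.
\end{thm}

\begin{proof}
We use induction on the number $k$ of blocks. After splitting into residue classes, we may assume that $u'=(u_1,\dots,u_{k-1})$ has an irreducible closure, whose function field $K'$ is embedded in a known tower. By Theorem~\ref{thm:degree} and a further splitting, we may assume that this tower $L$ contains an invertible solution $Y$ of $\sigma Y=A_kY$. For a constant vector $x$, let $Z_x$ be the irreducible variety over $\AN$ with generic point $(u',Yx)$. It is stable under~$\Phi$.

We claim that the closure of the orbit is one of the~$Z_x$. Take a subsequence $u(dn)$ with irreducible closure. Its function field $K\supseteq K'$ has no new constants. In a PV field $K(Y')$ for an iterate of $A_k$, the last block equals $Y'x'$ with $x'$ constant. Both $K'(Y')$ and $K'(Y)$ are PV fields over $K'$ for this iterate, so they are isomorphic. Hence the closure of the subsequence is some~$Z_x$. Being stable under $\Phi$, it contains the whole orbit.

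Since $L$ is a rational function field, $Z_x$ is the closure of the image of an affine space under a rational map whose degree is bounded independently of~$x$. B\'ezout's inequality gives a computable $\delta\geq\deg Z_x$, and $Z_x$ is cut out by polynomials of degree at most~$\delta$. Lemma~\ref{lem:orbit}(1) computes these, and the radical of the ideal they generate is the ideal of the orbit. A suitable $x$, which gives the embedding, is found by enumeration. Finally, intersect the ideals of all residue classes.
\end{proof}

\begin{ex}
Invertibility cannot be dropped without solving a Skolem problem. Let $a(0)=1$ and $a(n+1)=c(n)a(n)$. The relations between $n$ and $a(n)$ show whether $a$ is eventually zero, that is, whether $c$ has a zero (compare~\cite{MMK}). Here $c$ may, for instance, be holonomic.
\end{ex}

For $C^2$-finite sequences this is the only obstruction. By~\cite{KNP}, on each residue class modulo the torsion number they satisfy a recurrence whose non-zero coefficients have finitely many zeros. Beyond these zeros we have a nested system. So with an oracle for the classical Skolem problem, Theorem~\ref{thm:relations} yields the relations among arbitrary $C^2$-finite sequences. A decision procedure for that problem has recently been announced~\cite{Sko}; we do not use it.

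\subsection{Summation and linear systems}

\begin{thm}\label{thm:solve}
Let $K$ be one of the fields $\AN(Z_j)$ and let $A\in\GL_r(K)$. We can compute the Picard--Vessiot ring and the Galois group of $\sigma y=Ay$, as well as all solutions in~$K^r$. In particular, for $f_1,\dots,f_l\in K$ we can find all $y\in K$ and $c_1,\dots,c_l\in\AN$ with $\sigma y-y=c_1f_1+\dots+c_lf_l$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:degree} we compute a tower that contains $K$ and a fundamental matrix $Y$ for some iterate~$\sigma^d$. Elimination gives the ideal $I$ of relations of $Y$ over~$K$. It is a maximal $\sigma^d$-ideal of $K[\GL_r]$, because $K(Y)$ is a PV field. So $\bigcap_{i<d}\sigma^iI$ is a maximal $\sigma$-ideal. Its quotient ring is the Picard--Vessiot ring, and its stabilizer in $\GL_r(\AN)$ is the Galois group.

For the solutions, compute a basis of the solutions in the tower from Theorem~\ref{thm:relations}, and find by elimination the constant linear combinations with entries in~$K$. The last problem is a linear system for $(y,c_1,\dots,c_l)$.
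\end{proof}

\subsection{Minimal recurrences}

Following~\cite{KNP}, the order of a $C^2$-finite sequence is the least order of a recurrence with $C$-finite coefficients whose leading coefficient has finitely many zeros. We allow coefficients over $\AN$, with no restriction on their orders or eigenvalues. It suffices that the recurrence holds for large $n$, since it can be multiplied by a polynomial.

\begin{thm}
The order of a $C^2$-finite sequence $a$ that is given as a coordinate of a nested system can be computed, together with a recurrence of that order.
\end{thm}

\begin{proof}
Add the sequence $n$ to the system and apply Theorem~\ref{thm:relations}. Coefficients can be interlaced, so a recurrence of order $r$ exists if and only if, for every $j$, there is a relation
\begin{equation}\label{eq:minimal}
\sum_{i=0}^rc_i(n)\,a(dn+j+i)=0
\end{equation}
with $C$-finite $c_i$ such that $c_r$ has finitely many zeros. Fix $j$ and let $L$ be the tower containing $K=\AN(Z_j)$. Let $\Lambda_K\subseteq\Lambda_L$ be the groups of constants of the form $\sigma y/y$ in these fields. By Lemma~\ref{lem:galois}(2) we can compute generators of~$\Lambda_L$. This group is torsion-free, since periodic elements of $L$ are constant.

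Let $\mathcal O\subseteq K$ be the ring of functions that are regular along the orbit, viewed as sequences. By Lemma~\ref{lem:orbit}(3), it contains $\lambda^n$ for all $\lambda\in\Lambda_K$. Exponentials from distinct cosets of $\Lambda_K$ are linearly independent over $\mathcal O$, even for large~$n$. Indeed, take a shortest relation $\sum_l\lambda_l^nf_l=0$, shift it, and eliminate the first term. This gives $\sigma(f_l/f_1)=(\lambda_1/\lambda_l)f_l/f_1$, a contradiction.

Now write the $c_i$ in closed form and group the terms of~\eqref{eq:minimal} by cosets of~$\Lambda_K$. Each group vanishes. Choose one to which $c_r$ contributes, and divide by an exponential. We obtain a relation with $c_r\neq0$ and all eigenvalues in~$\Lambda_L$. Conversely, in any such relation $c_r$ is non-degenerate, so it has finitely many zeros by the Skolem--Mahler--Lech theorem.

It remains to add the sequences $\lambda^n$, for $\lambda$ in a basis of $\Lambda_L$, to the system for the class~$j$. From the ideal of relations, elimination yields all relations~\eqref{eq:minimal} whose coefficients are polynomials in $n$ and these exponentials. We try $r=0,1,2,\dots$ until every class has one with $c_r\ne0$.
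\end{proof}

\section{Outlook}

Our algorithms rely on exhaustive searches, and we have proved no complexity bound. The certificate in Lemma~\ref{lem:monomial} consists of truncated formal solutions, so a direct construction seems the natural first step towards an implementation. For recurrences with $C$-finite coefficients the base tower has only monomial steps, which makes this the most promising case.

It would also be interesting to have a differential version, for iterated extensions by $D$-finite functions. Our proofs use that $\sigma$ moves all but very few divisors along infinite orbits. The singularities of a differential equation stay where they are, so the proofs of Theorem~\ref{thm:closure} and Lemma~\ref{lem:descent} do not carry over directly.

\end{document}
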